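\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\0}{\mathbf{0}}
\DeclareMathOperator{\sgn}{sgn}

\title[The two-thirds law for annihilating-coalescing systems]{A short proof of the two-thirds law for annihilating-coalescing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random walkers of two equally likely types fill a graph. Walkers of the same type merge when they meet, and walkers of opposite types destroy each other. Ahn, Junge, Lyu, Reeves, Richey, and Sivakoff showed that the particle density is asymptotic to $2/3$ of the density of coalescing random walk, on $\mathbb Z^d$ and on transient transitive unimodular graphs. We give a short, self-contained proof that uses no limit theorem for coalescing random walk or for the voter model. It applies to every infinite transitive graph and gives an explicit error bound at all times.
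\end{abstract}

\maketitle

\section{Introduction}

The density of coalescing random walk on $\mathbb Z^d$ was determined by Bramson and Griffeath \cite{BG}, building on Sawyer's limit theorem for voter model clusters \cite{Sawyer}. Hermon, Li, Yao, and Zhang \cite{HLYZ} extended these results to transient transitive unimodular graphs. Arratia \cite{Arratia} proved that on $\mathbb Z^d$, replacing coalescence by annihilation asymptotically halves the density. Stephenson \cite{Stephenson} allowed both reactions, but his results require at least three particles to meet before a reaction can occur.

Ahn, Junge, Lyu, Reeves, Richey, and Sivakoff \cite{AJLRRS} introduced \emph{diffusion-limited annihilating-coalescing systems} (DLACS), with reactions
\[
A+A\to A,\qquad B+B\to B,\qquad A+B\to\varnothing .
\]
For the symmetric system they proved a two-thirds law \cite[Theorem 4]{AJLRRS}, which addresses the two-particle case left open by Stephenson. Their proof evaluates a random circuit of logical gates on the genealogical tree of a coalescing cluster. It needs this tree to be large, and obtains that from the exponential limit law for the cluster size, by way of \cite{BG} and \cite{HLYZ}. Those limit theorems carry most of the difficulty, and they account for the restrictions on the graph.

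We prove the two-thirds law without them. The difference between the two sides of the law is controlled by a single expectation, and we bound that expectation by computing one derivative in two ways.

\subsection{Process description}

Let $G=(\mathcal V,\mathcal E)$ be an infinite, connected, vertex-transitive graph of degree $D<\infty$, with root $\0$. Each site starts with one particle, independently of type $A$ or $B$ with probability $1/2$ each. Particles jump at rate $1$ to a uniformly chosen neighbor and react instantly according to the rules above. In the notation of \cite{AJLRRS}, this is the case $M=N=\infty$, $\lambda_A=\lambda_B=1$, $p=1/2$. A site never holds more than one particle. We write $\xi_t(x)=1$, $-1$, or $0$ according to whether $x$ holds an $A$-particle, a $B$-particle, or nothing at time $t$.

As in \cite[Section 3]{AJLRRS}, we drive the particles by arrows. An \emph{arrow field} consists of independent Poisson processes of rate $1/D$, one for each oriented edge $u\to v$. It is taken independent of $\xi_0$. An arrow $u\to v$ performs the update
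\begin{equation}\label{eq:update}
\bigl(\xi(u),\xi(v)\bigr)\longmapsto\bigl(0,\ \sgn(\xi(u)+\xi(v))\bigr),
\end{equation}
where $\sgn 0=0$.

\subsection{Key quantities}

Let $(X^v_t)_{t\ge0}$ be the \emph{path} that starts at $v$ and follows every arrow leaving its current position. Each path is a rate-$1$ simple random walk, and paths that meet stay together. Define
\[
C_t(x)=\{v: X^v_t=x\},\qquad n_t(x)=|C_t(x)|,\qquad n_t=n_t(\0).
\]
Coalescing random walk is the process $\zeta_t(x)=\mathbf 1\{n_t(x)>0\}$. Its density is
\[
\rho_t=\P(\zeta_t(\0)=1)=\P(n_t>0).
\]
Simple random walk on a regular graph is symmetric, so
\begin{equation}\label{eq:mean}
\E[n_t]=\sum_{v}\P(X^v_t=\0)=\sum_v\P(X^{\0}_t=v)=1.
\end{equation}
In particular, $\rho_t>0$ and $C_t(x)$ is almost surely finite.

Particles of the DLACS travel along paths, and no path from outside $C_t(x)$ meets a path from $C_t(x)$ by time $t$. Hence $\xi_t(x)$ is obtained by running \eqref{eq:update} on the finitely many particles started in $C_t(x)$. This also shows that the infinite system is well defined and is the limit of its finite approximations.

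\subsection{Results}

\begin{theorem}\label{thm:main}
On every infinite, connected, vertex-transitive graph of degree $D<\infty$,
\begin{equation}\label{eq:main}
\Bigl|\P(\xi_t(\0)\neq0)-\frac23\rho_t\Bigr|\le\frac{8D}{3}\,\rho_t^2\qquad\text{for all }t\ge0.
\end{equation}
Moreover, $\rho_t\to0$. Consequently, as $t\to\infty$,
\[
\P(\xi_t(\0)\neq0)\sim\frac23\,\P(\zeta_t(\0)=1).
\]
\end{theorem}

This contains \cite[Theorem 4]{AJLRRS}, where $G$ is assumed to be $\mathbb Z^d$ or to be transitive, unimodular, and transient. Remarks~\ref{rem:a} and~\ref{rem:K} extend the proof to other annihilation probabilities and other jump kernels.

\subsection{Further questions}

Theorems 1--3 of \cite{AJLRRS} concern a phase transition and occupation times for general parameters. They are independent of the two-thirds law, and we do not reprove them. Our argument relies on the symmetry between the types, and it does not answer the following question.

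\begin{question}
When the initial density $p$ of $A$-particles is varied, can both types die out almost surely for a whole interval of values of $p$?
\end{question}

As we read it, the case $p>p_c$ of \cite[Theorem 1]{AJLRRS} needs a negative answer. The argument there treats the case in which the ratio defining $p_c$ exceeds $1$, whereas $p>p_c$ only ensures that this ratio is at least $1$.

\subsection{Overview of proofs}

There are three lemmas. Lemma~\ref{lem:exact} is an exact formula for the DLACS density, from which the error in \eqref{eq:main} is at most $\frac23\E[2^{-n_t};n_t>0]$. It is the recursion of \cite[Section 3]{AJLRRS} written as a product. Identities of this kind belong to the duality and thinning theory of Sudbury and Lloyd \cite{SL}; see also Athreya and Swart \cite{AS}.

Lemma~\ref{lem:pair} bounds the probability that two sites are both occupied. It is a weak form of Arratia's negative correlation inequality \cite[Lemma 1]{Arratia}, which has constant $1$ in place of $2$. We prove it directly by a standard exploration and resampling argument.

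Lemma~\ref{lem:small} replaces the limit theorems. We differentiate $\E[2^{-n_t}]$ by adding arrows at the beginning of the time interval, and again by adding arrows at its end. The first computation bounds the error term, and the second is bounded by Lemma~\ref{lem:pair}. The idea of using negative correlation and the voter model to rule out small clusters goes back to \cite{Arratia}, and the second computation is a variant of the rate equation used by van den Berg and Kesten \cite{vdBK}. Our contribution is to apply both computations to the function $2^{-n}$, so that a single inequality controls all cluster sizes with exactly the weights that Lemma~\ref{lem:exact} requires.

\section{Proof of Theorem \ref{thm:main}}

We begin with the exact formula.

\begin{lemma}\label{lem:exact}
For all $t\ge0$,
\[
\P(\xi_t(\0)\ne0)=\frac23\rho_t-\frac23\,\E\bigl[(-\tfrac12)^{n_t};\,n_t>0\bigr].
\]
\end{lemma}

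\begin{proof}
Set $h(0)=1$ and $h(\pm1)=-1/2$. Let $\sigma$ and $\sigma'$ be independent symmetric random variables with values in $\{-1,0,1\}$. Then $\sgn(\sigma+\sigma')$ is symmetric, and
\begin{equation}\label{eq:product}
\E\bigl[h(\sgn(\sigma+\sigma'))\bigr]=\E[h(\sigma)]\,\E[h(\sigma')].
\end{equation}
To see this, condition on $|\sigma|$ and $|\sigma'|$. The identity is trivial if either is $0$. If both are $1$, it reads $\frac12\cdot1+\frac12\cdot(-\frac12)=(-\frac12)^2$.

Now condition on the arrows. The paths from $C_t(\0)$ start as singletons and merge, two groups at a time, into one group. Each group carries a value of $\xi$ that depends only on the initial types of its members, so two merging groups carry independent values. By \eqref{eq:update}, \eqref{eq:product}, and induction, the value $\sigma$ carried by a group of $k$ paths is symmetric and has $\E[h(\sigma)]=(-1/2)^k$. If $C_t(\0)$ is empty, then $h(\xi_t(\0))=1$. Averaging over the arrows gives
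\[
1-\tfrac32\,\P(\xi_t(\0)\neq0)=\E[h(\xi_t(\0))]=1-\rho_t+\E\bigl[(-\tfrac12)^{n_t};\,n_t>0\bigr].\qedhere
\]
\end{proof}

The other two lemmas concern only coalescing random walk.

\begin{lemma}\label{lem:pair}
If $x\neq y$, then $\P(\zeta_t(x)=\zeta_t(y)=1)\le2\rho_t^2$.
\end{lemma}

\begin{proof}
Enumerate the vertices as $v_1,v_2,\dots$, and let
\[
E_i=\bigl\{X^{v_i}_t=x,\text{ and }X^{v_j}_t\notin\{x,y\}\text{ for all }j<i\bigr\}.
\]
Fix $i$, and take a second, independent arrow field. At each time $s$, exchange between the two fields the arrows leaving the sites $X^{v_1}_{s-},\dots,X^{v_i}_{s-}$. This set of sites is constant between the jump times of the $i$ paths. By the strong Markov property at those times, the exchange again produces two independent arrow fields. The new second field contains all the arrows that drive the $i$ paths, so it determines $E_i$. Hence the new first field is independent of $E_i$. Let $\zeta'$ be the coalescing random walk that it generates.

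On $E_i$, none of the first $i$ paths is at $y$ at time $t$. A path that is at $y$ at time $t$ has therefore met none of them, so it is unaffected by the exchange. Thus
\[
\P(E_i,\ \zeta_t(y)=1)\le\P(E_i,\ \zeta'_t(y)=1)=\P(E_i)\,\rho_t .
\]
The events $E_i$ are disjoint and contained in $\{\zeta_t(x)=1\}$. Summing over $i$, the probability that both sites are occupied and the first path in the enumeration to end in $\{x,y\}$ ends at $x$ is at most $\rho_t^2$. The same holds with $x$ and $y$ interchanged.
\end{proof}

\begin{lemma}\label{lem:small}
For all $t\geq0$ we have $\E[2^{-n_t};\,n_t>0]\le4D\rho_t^2$. Moreover, $\rho_t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $F(t)=\E[2^{-n_t}]$. We compute $F'$ twice.

First, read the arrows backward from time $t$. For $s\le t$, let $\eta_s$ be the set of sites from which the arrows lead to $\0$ during $(t-s,t]$. Then $\eta_0=\{\0\}$ and $\eta_t=C_t(\0)$. The process $\eta$ is the voter model, a Markov chain on finite sets whose transition rates do not depend on $t$. Indeed, let $\partial\eta$ be the set of edges $\{u,v\}$ with $u\in\eta$ and $v\notin\eta$. Across each such edge, an arrow $v\to u$ adds $v$ and an arrow $u\to v$ removes $u$, each at rate $1/D$. The total jump rate is at most $2|\eta|$, so the chain does not explode. Its generator sends $2^{-|\eta|}$ to the bounded function
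\[
\frac{|\partial\eta|}{D}\Bigl(\frac12+2-2\Bigr)2^{-|\eta|}.
\]
Since $G$ is infinite and connected, $|\partial\eta|\ge1$ for every finite nonempty $\eta$. Therefore
\begin{equation}\label{eq:lower}
F'(t)=\frac1{2D}\,\E\bigl[|\partial\eta_t|\,2^{-|\eta_t|}\bigr]\ge\frac1{2D}\,\E[2^{-n_t};\,n_t>0].
\end{equation}

Second, read the arrows forward, and write $\phi_x=2^{-n_t(x)}$. An arrow $\0\to y$ changes $\phi_\0$ to $1$, and an arrow $y\to\0$ changes $\phi_\0$ to $\phi_\0\phi_y$. Transitivity gives $\E[\phi_y]=\E[\phi_\0]$, so
\begin{align}
F'(t)&=\frac1D\sum_{y\sim\0}\E\bigl[(1-\phi_\0)+(\phi_\0\phi_y-\phi_\0)\bigr]\notag\\
&=\frac1D\sum_{y\sim\0}\E\bigl[(1-\phi_\0)(1-\phi_y)\bigr]\le2\rho_t^2.\label{eq:upper}
\end{align}
The last step uses $0\le1-\phi_x\le\zeta_t(x)$ and Lemma~\ref{lem:pair}. Comparing \eqref{eq:lower} with \eqref{eq:upper} proves the first claim.

For the second claim, note that $\rho_t=\P(\eta_t\neq\varnothing)$ is nonincreasing, because $\varnothing$ is absorbing. By \eqref{eq:mean} we have $\E[n_t\mid n_t>0]=1/\rho_t$. Jensen's inequality and \eqref{eq:lower} then give $2DF'(t)\ge\rho_t2^{-1/\rho_t}$. If $\rho_t$ had a positive limit, $F$ would be unbounded, contradicting $F\le1$.
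\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas~\ref{lem:exact} and~\ref{lem:small} give
\[
\Bigl|\P(\xi_t(\0)\ne0)-\frac23\rho_t\Bigr|\le\frac23\,\E[2^{-n_t};\,n_t>0]\le\frac{8D}3\,\rho_t^2 .
\]
Divide by $\rho_t>0$ and use $\rho_t\to0$.
\end{proof}

\begin{remark}\label{rem:a}
Consider one type of particle, started from every site, and suppose that each colliding pair independently annihilates with probability $a\in(0,1)$ and otherwise coalesces. In Lemma~\ref{lem:exact}, let $h$ equal $1$ on empty sites and $-a$ on occupied sites. The product rule still holds, since $a+(1-a)(-a)=a^2$. In Lemma~\ref{lem:small}, use $a^{n_t}$ in place of $2^{-n_t}$, so that the constant in \eqref{eq:lower} becomes $(1-a)^2/(aD)$. The density $u_t$ of this system then satisfies
\[
\Bigl|u_t-\frac{\rho_t}{1+a}\Bigr|\le\frac{2Da}{(1+a)(1-a)^2}\,\rho_t^2 .
\]
\end{remark}

\begin{remark}\label{rem:K}
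Suppose that both $\xi$ and $\zeta$ jump according to a nearest-neighbor kernel $K$ that is invariant under a transitive group of automorphisms, is doubly stochastic, and can exit every finite nonempty set. Give the arrows $u\to v$ rate $K(u,v)$. Double stochasticity yields \eqref{eq:mean}, and it makes the rates at which $\eta$ grows and shrinks equal. For nonempty $\eta$, their common value is at least the smallest positive entry $\kappa$ of $K$. In \eqref{eq:upper}, the weight $1/D$ becomes $K(y,\0)$. So Theorem~\ref{thm:main} holds with $1/\kappa$ in place of $D$.
\end{remark}

\end{document}
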